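\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ft}{F^{s,\tau}_{p,q}(\mathbb{R}^n)}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Characteristic Functions of Weakly Thick Domains in
Triebel--Lizorkin-Type Spaces: An Elementary Approach
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 46E35; Secondary 42B25.
\endgraf {\it Key words and phrases.} Triebel--Lizorkin-type space, characteristic function,
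weakly thick domain, level set, snowflake domain.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
In this article, we give a short proof of the criterion of Yuan, Sickel, and Yang for the
characteristic function of a bounded weakly thick domain $E$ to belong to $\Ft$. The proof
starts from the definition of these spaces, uses neither wavelets nor differences, and works
for all $s,p\in(0,\infty)$, $q\in(0,\infty]$, and $\tau\in[0,\infty)$. We also show that the
condition $|\partial E|=0$, which the original proof uses tacitly, cannot be omitted.}
\end{minipage}
\end{center}

\section{Introduction}\label{intro}

The smoothness of a characteristic function $\one_E$ matters in the theory of pointwise
multipliers (see \cite{RS,Si99}) and in the Calder\'on problem (see \cite{FR}). It is closely
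tied to the size of the sets
\[
(\partial E)^\delta:=\{x\in\rn:\ \dist(x,\partial E)<\delta\},\qquad \delta\in(0,\infty).
\]
For the classical Besov and Triebel--Lizorkin spaces, this connection was studied by Jaffard
and Meyer \cite{JM}, Faraco and Rogers \cite{FR}, and Sickel \cite{Si99,Si21,Si23}. Yuan,
Sickel, and Yang \cite[Theorem 5.15]{YSY24} extended the criterion of \cite{Si23} to the
Triebel--Lizorkin-type spaces. Their theorem says that, for a bounded weakly thick domain $E$ and
\begin{equation}\label{range}
p\in[1,\infty),\quad q\in[1,\infty],\quad \tau\in\Big(0,\frac1p\Big),\quad
0<s<\min\Big\{\frac1p,\,n\Big(\frac1p-\tau\Big)\Big\},
\end{equation}
one has $\one_E\in\Ft$ if and only if
\begin{equation}\label{crit}
\sup_{P\in\mathcal Q^*}\frac1{|P|^\tau}\left[\int_0^{\sqrt n\,\ell(P)}\delta^{-sp}
\left|(\partial E)^\delta\cap P\right|\frac{d\delta}{\delta}\right]^{\frac1p}<\infty .
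\end{equation}
Here $\mathcal Q^*$ is the set of all dyadic cubes $P$ with edge length $\ell(P)\le1$.
Their proof of the sufficiency rests on Triebel's Haar wavelet characterization of $\Ft$
(see \cite{T14}). Their proof of the necessity rests on a characterization by differences
(see Hovemann \cite{Ho}) and on Whitney decompositions of both $P\cap E$ and $P\setminus E$.

We prove this criterion directly from the definition of $\Ft$; see Theorem \ref{main}. The
main observation is the following. On a small ball, the low-frequency part of $\one_E$ is
almost constant, so it cannot be close to both $0$ and $1$. The high-frequency part must
therefore be large on one entire side of the boundary (Lemma \ref{side}). By thickness, each
side fills a fixed portion of the ball, and Vitali's covering lemma then bounds
$|(\partial E)^\delta\cap P|$ by the measure of a level set of the Littlewood--Paley function
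of $\one_E$. Integration in $\delta$ gives the necessity. The sufficiency follows from the
decay of the kernels. None of these steps needs \eqref{range}.

One correction to the statement is unavoidable. Condition \eqref{crit} forces
$|\partial E|=0$, and the proof of the necessity in \cite{YSY24} uses this property without
mentioning it. In Proposition \ref{counter} we show that the necessity is false without it.
We therefore prove the sufficiency for every bounded domain and the necessity for every
bounded weakly thick domain with $|\partial E|=0$, that is, for every such domain for which
\eqref{crit} can hold at all.

Several ingredients are borrowed. The kernel estimate in Theorem \ref{suff} is standard, and
sufficient conditions of this kind for $\tau=0$ go back to the works quoted above. The
telescoping in Lemma \ref{side} is the usual route to pointwise inequalities in the sense of
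Haj\l asz \cite{Ha}; see Koskela, Yang, and Zhou \cite[proof of Theorem 1.1]{KYZ}, where the
low-frequency term is controlled by a grand maximal function. Here that term is absorbed by
the choice of the cut-off frequency, a device familiar from the proof of Sobolev embeddings
by Chemin and Xu \cite{CX}.

We now define the spaces. Fix a Schwartz function $\Phi$ such that
$\int_{\rn}\Phi(x)e^{-ix\xi}\,dx$ is a radial function of $\xi$ which equals $1$ for
$|\xi|\le1$, decreases strictly for $1\le|\xi|\le2$, and vanishes for $|\xi|\ge2$. Put
\[
\Phi_j:=2^{jn}\Phi(2^j\cdot)\quad(j\in\mathbb Z),\qquad \varphi_0:=\Phi,\qquad
\varphi_j:=\Phi_j-\Phi_{j-1}\quad(j\in\mathbb N).
\]
Thus $\int\Phi=1$ and $\varphi_j=2^{jn}\varphi(2^j\cdot)$ for any $j\in\mathbb N$, where
$\varphi:=\Phi-\Phi_{-1}$ satisfies $\int\varphi=0$. Let $\mathcal Q$ be the set of all dyadic
cubes $P=2^{-j}([0,1)^n+k)$, $j\in\mathbb Z$, $k\in\mathbb Z^n$, and let $j_P:=-\log_2\ell(P)$.

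\begin{definition}\label{space}
Let $s\in\mathbb R$, $\tau\in[0,\infty)$, $p\in(0,\infty)$, and $q\in(0,\infty]$. For any
$f\in\mathcal S'(\rn)$ and $m\in\mathbb N_0$, put
\[
G_mf:=\Bigg[\sum_{j=m}^\infty2^{jsq}|\varphi_j*f|^q\Bigg]^{\frac1q},
\]
with a supremum in case $q=\infty$. The \emph{Triebel--Lizorkin-type space} $\Ft$ consists of
those $f$ for which
\[
\|f\|_{\Ft}:=\sup_{P\in\mathcal Q}\frac1{|P|^\tau}
\left\|G_{\max\{j_P,0\}}f\right\|_{L^p(P)}<\infty .
\]
\end{definition}

Our pair $(\varphi_0,\varphi)$ is one of those admitted in \cite{YSY24}. As usual, all
admissible pairs define the same space; see \cite[Chapter 2]{YSY10}.

Section \ref{proof} contains the complete proof of the criterion. Section \ref{examples},
which is not needed for that proof, treats the snowflake domain and the counterexample.

We close the introduction with some notation. From now on, unless restricted further,
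\begin{equation}\label{par}
s\in(0,\infty),\quad \tau\in[0,\infty),\quad p\in(0,\infty),\quad\mbox{and}\quad q\in(0,\infty].
\end{equation}
As in \cite{YSY24}, a \emph{domain} is any non-empty open set. For a bounded domain $E$, we write
\[
F:=\rn\setminus\overline E\qquad\mbox{and}\qquad \rho(x):=\dist(x,\partial E),
\]
with $\rho^{-s}:=\infty$ on $\partial E$. The cube concentric with $P$ and three times as wide
is $3P$. We write $X\ls Y$ if $X\le CY$ with a constant $C$ that does not depend on the points,
scales, and cubes involved, and $X\sim Y$ if $X\ls Y\ls X$.

\section{Characteristic functions of weakly thick domains}\label{proof}

In this section, we first prove the sufficiency of \eqref{crit}, then recall the notion of
weak thickness, and finally prove the necessity.

\subsection{Sufficient conditions}

For any $\kappa\in(0,\infty)$ and $P\in\mathcal Q^*$, let
\[
I_\kappa(P):=\int_0^{\kappa\ell(P)}\delta^{-sp}\left|(\partial E)^\delta\cap P\right|
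\frac{d\delta}\delta .
\]

\begin{lemma}\label{cake}
Let $E$ be a bounded domain and $\kappa\in(0,\infty)$. Then $I_\kappa(P)\ls|P|^{\tau p}$ for all
$P\in\mathcal Q^*$ if and only if
\begin{equation}\label{dist}
\int_P[\rho(x)]^{-sp}\,dx\ls|P|^{\tau p}\qquad\mbox{for all }P\in\mathcal Q^*.
\end{equation}
In particular, $\sqrt n$ in \eqref{crit} can be replaced by any positive number.
\end{lemma}

\begin{proof}
Integrating $\rho^{-sp}=sp\int_\rho^\infty\delta^{-sp}\,\frac{d\delta}\delta$ over $P$, we find that
\[
sp\,I_\kappa(P)\le\int_P[\rho(x)]^{-sp}\,dx\le sp\,I_\kappa(P)+[\kappa\ell(P)]^{-sp}|P|.
\]
Let $P'$ be a dyadic cube of the same size as $P$ which meets $\partial E$. Then
$|(\partial E)^\delta\cap P'|\gtrsim|P|$ for any $\delta\ge\kappa\ell(P)/2$. Hence the last term
above is $\ls I_\kappa(P')$, and the lemma follows.
\end{proof}

\begin{theorem}\label{suff}
Let $E$ be a bounded domain satisfying \eqref{crit}. Then $|\partial E|=0$ and $\one_E\in\Ft$.
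\end{theorem}

\begin{proof}
By Lemma \ref{cake}, \eqref{dist} holds, and hence $|\partial E|=0$. Fix $N>\max\{s,n/p\}$ and let
$x\notin\partial E$. Since $\one_E$ is constant on $B(x,\rho(x))$ and $\int\varphi=0$, we have,
for any $j\in\mathbb N$,
\[
|\varphi_j*\one_E(x)|\le\int_{|y|\ge2^j\rho(x)}|\varphi(y)|\,dy
\ls\min\left\{1,[2^j\rho(x)]^{-N}\right\}.
\]
Summing the geometric series gives
\begin{equation}\label{upper}
G_1\one_E\ls\min\left\{\rho^{-s},\rho^{-N}\right\}.
\end{equation}
Together with \eqref{dist}, this controls all the cubes with $|P|<1$ in Definition \ref{space}.
For the cubes with $|P|\ge1$, it suffices to know that $G_0\one_E\ls|\Phi*\one_E|+G_1\one_E$ is in
$L^p(\rn)$. This is true because $\Phi*\one_E$ is a Schwartz function and, by \eqref{dist} and
\eqref{upper}, $G_1\one_E$ is locally in $L^p$ and is $O(|x|^{-N})$ at infinity.
\end{proof}

\subsection{Weakly thick domains}

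Any domain $\Omega\ne\rn$ is the union of its \emph{Whitney cubes}, which are non-overlapping
dyadic cubes $Q$ with $\diam Q\le\dist(Q,\rn\setminus\Omega)\le4\diam Q$; see
\cite[Chapter VI]{St}. We need them only to state the hypothesis, which is that of
\cite[Definition 5.6]{YSY24}.

\begin{definition}\label{thick}
A domain $\Omega\ne\rn$ is \emph{weakly exterior thick} if there are $A_1,A_2\in(0,\infty)$ such
that each Whitney cube $Q$ of $\Omega$ with $\ell(Q)\le1$ contains a point $x^0$ with
\[
\left|B\left(x^0,A_1\ell(Q)\right)\setminus\Omega\right|\ge A_2|Q|.
\]
A bounded domain $E$ is \emph{weakly thick} if both $E$ and $F$ are weakly exterior thick.
\end{definition}

The restriction $\ell(Q)\le1$ is left implicit in \cite{YSY24}. It only weakens the hypothesis.
Without it no bounded domain would be weakly thick, since $F$ has arbitrarily large Whitney cubes.

Let $E$ be a bounded weakly thick domain with $|\partial E|=0$. Then there are $a\in[1,\infty)$
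and $b\in(0,1)$ such that the balls $B_x:=B(x,a\rho(x))$ satisfy
\begin{equation}\label{both}
\min\left\{|B_x\cap E|,\,|B_x\setminus E|\right\}\ge b\,|B_x|
\qquad\mbox{whenever }0<\rho(x)\le1 .
\end{equation}
Indeed, let $\Omega\in\{E,F\}$ contain $x$, so that $\rho(x)=\dist(x,\rn\setminus\Omega)$. A
Whitney cube $Q\ni x$ of $\Omega$ satisfies $\diam Q\le\rho(x)\le5\diam Q$. With $a:=A_1+1$, the
ball $B_x$ therefore contains both $B(x,\rho(x))\subset\Omega$ and
$B(x^0,A_1\ell(Q))\setminus\Omega$, and each of these sets has measure $\gtrsim[\rho(x)]^n$. The
assumption $|\partial E|=0$ serves only to replace $\rn\setminus F=\overline E$ by $E$ when $x\in F$.

\subsection{Necessary conditions}

The key lemma needs no regularity of $E$.

\begin{lemma}\label{side}
There is a constant $c\in(0,1)$, depending only on $s$ and $\Phi$, with the following property.
Let $E$ be a bounded measurable set, $m\in\mathbb N_0$, and $0<r\le c\,2^{-m}$. If $B$ is a ball
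of radius at most $r$, then
\[
G_m\one_E>c\,r^{-s}
\]
holds almost everywhere on $B\cap E$ or almost everywhere on $B\setminus E$.
\end{lemma}

\begin{proof}
Let $L:=\|\nabla\Phi\|_{L^1(\rn)}$ and choose $j\in\mathbb Z$ with $\frac18<L2^jr\le\frac14$. If
$c\le\frac1{8L}$, then $j\ge m$. The function $\Phi_j*\one_E$ is $L2^j$-Lipschitz, so it oscillates
by at most $\frac12$ on $B$. As $k\to\infty$, $\Phi_k*\one_E$ tends to $\one_E$ in $L^1(\rn)$ and
hence, along a subsequence, almost everywhere. Telescoping therefore gives, almost everywhere,
\begin{equation}\label{tail}
|\one_E-\Phi_j*\one_E|\le\sum_{k>j}|\varphi_k*\one_E|
\le\sum_{k>j}2^{-ks}\,G_m\one_E\le C_0\,r^s\,G_m\one_E,
\end{equation}
where $C_0:=(8L)^s/(2^s-1)$. If the conclusion fails, there are points $x\in B\cap E$ and
$y\in B\setminus E$ at which \eqref{tail} holds and $G_m\one_E\le c\,r^{-s}$. Then
\[
1=|\one_E(x)-\one_E(y)|\le\frac12+2C_0c,
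\]
which is impossible once $c<\frac1{4C_0}$.
\end{proof}

We use Vitali's covering lemma in the following form (see \cite[Chapter I, 1.6]{St}): if a
measurable set $X\subset\rn$ is covered by balls of bounded radii, then there are pairwise
disjoint balls $B_i$ among them such that $|X|\le5^n\sum_i|B_i|$.

\begin{theorem}\label{nec}
Let $E$ be a bounded weakly thick domain with $|\partial E|=0$. If $\one_E\in\Ft$, then
\eqref{crit} holds.
\end{theorem}

\begin{proof}
Take $a,b$ from \eqref{both} and $c$ from Lemma \ref{side}, and put $\kappa:=c/a$. Let
$P\in\mathcal Q^*$, $m:=j_P$, and, for any $\delta\in(0,\infty)$,
\[
U_\delta:=\left\{y\in3P:\ G_m\one_E(y)>c\,(a\delta)^{-s}\right\}.
\]
Suppose that $\delta<\kappa\ell(P)$. If $x\in P$ and $0<\rho(x)<\delta$, then the radius of $B_x$
is less than $a\delta<c\,2^{-m}$, and so $B_x\subset3P$. By Lemma \ref{side} with $r:=a\delta$,
the set $U_\delta$ contains almost all of $B_x\cap E$ or almost all of $B_x\setminus E$. In both
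cases \eqref{both} gives $|B_x|\le b^{-1}|B_x\cap U_\delta|$. These balls cover
$(\partial E)^\delta\cap P$ up to the null set $\partial E$, so Vitali's lemma yields
\begin{equation}\label{level}
\left|(\partial E)^\delta\cap P\right|\le5^nb^{-1}|U_\delta|.
\end{equation}
The cube $3P$ consists of $3^n$ dyadic cubes of edge length $2^{-m}$. Hence, by Fubini's theorem,
\[
I_\kappa(P)\ls\int_0^\infty\delta^{-sp}|U_\delta|\,\frac{d\delta}\delta
=\frac{a^{sp}}{sp\,c^p}\int_{3P}[G_m\one_E(y)]^p\,dy
\ls|P|^{\tau p}\,\|\one_E\|_{\Ft}^p .
\]
By Lemma \ref{cake}, this implies \eqref{crit}.
\end{proof}

Theorems \ref{suff} and \ref{nec} together give the criterion.

\begin{theorem}\label{main}
Let $s,p\in(0,\infty)$, $q\in(0,\infty]$, and $\tau\in[0,\infty)$, and let $E\subset\rn$ be a
bounded weakly thick domain. Then the following two assertions are equivalent:
\begin{itemize}
\item[{\rm(i)}] $\one_E\in\Ft$ and $|\partial E|=0$;
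\item[{\rm(ii)}] $E$ satisfies \eqref{crit}.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] In \cite[Remark 5.16]{YSY24} it is left open whether the restrictions \eqref{range}
are needed. For $s>0$ they are not. In particular, the limiting case $s=n(\frac1p-\tau)$ and the
cases $p<1$ and $q<1$ are covered.
\item[(ii)] Suppose that the bounded domain $E$ is only weakly exterior thick, with no condition
on $|\partial E|$. Then \eqref{both} still holds for $x\in E$, and so \eqref{level} holds with
$(\partial E)^\delta\cap E\cap P$ on the left. Under \eqref{range}, the values
$\delta\ge\kappa\ell(P)$ contribute $\ls[\ell(P)]^{n-sp}\le|P|^{\tau p}$ to the integral. Thus
$\one_E\in\Ft$ implies \eqref{crit} with $(\partial E)^\delta\cap E$ in place of
$(\partial E)^\delta$, which is the one-sided result \cite[Theorem 5.13]{YSY24}.
\end{itemize}
\end{remark}

\section{Two examples}\label{examples}

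In this section, we apply Theorem \ref{main} to the snowflake domain and then show that the
condition $|\partial E|=0$ has to appear in it.

\subsection{The snowflake domain}

Let $\Omega\subset\mathbb R^2$ be the domain bounded by the von Koch curve $\Gamma$, and let
$d:=\log4/\log3$. We use two known facts; see Caetano, Hewett, and Moiola \cite[Section 5]{CHM}.
First, $\Omega$ is thick in the sense of Triebel \cite{T08}, and hence weakly thick. Second,
$\Gamma$ is a compact $d$-set, so the $d$-dimensional Hausdorff measure $\mu$ on $\Gamma$
satisfies $\mu(B(z,r))\sim r^d$ for any $z\in\Gamma$ and $r\in(0,6]$. The next result extends
\cite[Theorem 5.21(ii)]{YSY24}.

\begin{corollary}\label{snow}
Under \eqref{par}, $\one_\Omega\in F^{s,\tau}_{p,q}(\mathbb R^2)$ if and only if
$s<\frac{2-d}p$ and $s\le2(\frac1p-\tau)$.
\end{corollary}

\begin{proof}
Let $z\in\Gamma$, $m\in\mathbb N_0$, $r:=\sqrt2\,2^{-m}$, and $\delta\in(0,r]$. For any
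$x\in\mathbb R^2$, we have
\[
\mu(B(x,\delta))\ls\delta^d\,\one_{\Gamma^\delta}(x)\ls\mu(B(x,2\delta)).
\]
Integrating over $B(z,2r)$ and using Fubini's theorem, we obtain
$|\Gamma^\delta\cap B(z,2r)|\sim\delta^{2-d}r^d$. In particular, $|\Gamma|=0$. Each dyadic cube of
edge length $2^{-m}$ which meets $\Gamma^r$ lies in such a ball $B(z,2r)$, and each such ball is
covered by a bounded number of dyadic cubes of that size. Therefore
\[
\sup_{\ell(P)=2^{-m}}I_{\sqrt2}(P)\sim r^d\int_0^r\delta^{2-d-sp}\,\frac{d\delta}\delta .
\]
This is finite exactly when $sp<2-d$, and it is then comparable to $r^{2-sp}$. In that case,
\eqref{crit} means $2-sp\ge2\tau p$. Theorem \ref{main} now gives the claim.
\end{proof}

\subsection{A domain whose boundary has positive measure}

It is known that thickness conditions do not force the boundary to be a null set (see
\cite[Section 3.1]{T08}), and \cite{CHM} accordingly assumes this separately. We show that adding
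the hypothesis $\one_E\in\Ft$ does not force it either.

\begin{proposition}\label{counter}
For any $n\in\mathbb N$, there is a bounded weakly thick domain $E\subset\rn$ with
$|\partial E|>0$ such that $\one_E\in\Ft$ for all $p\in[1,\infty)$, $q\in[1,\infty]$,
$\tau\in[0,\frac1p)$, and $s\in(0,\frac1p-\tau)$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Construction. Choose balls $D_i=B(x_i,r_i)$, $i\in\mathbb N$, with $r_i\le4^{-i}$,
whose closures are pairwise disjoint subsets of $B(0,1)$ and whose union is dense in $B(0,1)$.
For instance, let $x_i$ be the first term of a fixed dense sequence in $B(0,1)$ outside
$\overline{D_1}\cup\dots\cup\overline{D_{i-1}}$, and take $r_i$ small. Put $D_0:=\{|x|>1\}$,
$r_0:=1$, and
\[
E:=\bigcup_{i=0}^\infty\bigcup_{k=1}^\infty S_{i,k},\qquad
S_{i,k}:=\left\{x\in D_i:\ 4^{-k}r_i<\dist(x,\partial D_i)<2\cdot4^{-k}r_i\right\}.
\]
The set $K:=\rn\setminus\bigcup_{i\ge0}D_i$ has positive measure, since $\sum_{i\ge1}r_i^n<1$. Any
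$z\in K$ is a limit of points of $\bigcup_iD_i$ and lies in no $D_i$, so it is a limit of points of
$\bigcup_i\partial D_i\subset\overline E$. Thus $K\subset\partial E$ and $|\partial E|>0$.

\emph{Step 2.} Thickness. The rest of $\partial E$ consists of the spheres
\[
\Sigma_{i,l}:=\left\{x\in D_i:\ \dist(x,\partial D_i)=2^{-l}r_i\right\},
\qquad i\in\mathbb N_0,\ l\in\mathbb N,
\]
which cut each $D_i$ into layers belonging alternately to $F$ and $E$. Let $x$ lie in a Whitney
cube $Q$ of $E$ or of $F$ with $\ell(Q)\le1$, so that $\rho(x)\sim\ell(Q)$. A point
$z\in\partial E$ nearest to $x$ lies on a sphere $\Sigma_{i,l}$ bounding the layer of $x$, and
$\rho(x)\ls2^{-l}r_i$. The layer on the other side of this sphere has width at least
$2^{-l-1}r_i$. It therefore contains a ball of radius $\sim\ell(Q)$ touching the sphere at $z$.
Hence $E$ is weakly thick.

\emph{Step 3.} Regularity. Each $S_{i,k}$ is the difference of two balls of radius at most $2$, and
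$|S_{i,k}|\ls4^{-i-k}$. Thus, for any fixed $\theta\in(0,1)$ and any $h\in\rn$,
\[
\|\one_E(\cdot-h)-\one_E\|_{L^1(\rn)}\ls\sum_{i,k}\min\left\{|h|,4^{-i-k}\right\}
\le|h|^\theta\sum_{i,k}4^{-(i+k)(1-\theta)}\ls|h|^\theta .
\]
Since $\int\varphi=0$ and $|E|<\infty$, it follows that
$\|\varphi_j*\one_E\|_{L^1(\rn)}\ls2^{-j\theta}$ for any $j\in\mathbb N_0$. Also
$\|\varphi_j*\one_E\|_{L^\infty(\rn)}\ls1$. Let $\frac1u:=\frac1p-\tau$ and take
$\theta\in(su,1)$. The inequalities of H\"older and Minkowski give
\[
\|\one_E\|_{\Ft}\le\|G_0\one_E\|_{L^u(\rn)}
\le\sum_{j=0}^\infty2^{js}\|\varphi_j*\one_E\|_{L^u(\rn)}
\ls\sum_{j=0}^\infty2^{j(s-\theta/u)}<\infty .\qedhere
\]
\end{proof}

\begin{remark}
For $\tau>0$ these parameters satisfy \eqref{range}, while \eqref{crit} fails because
$|\partial E|>0$. So \cite[Theorems 5.14 and 5.15]{YSY24} have to be read with the hypothesis
$|\partial E|=0$. It enters the proof there when $(\partial E)^\delta\cap P$ is written as a union
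of sets on which $\rho\sim2^{-\alpha}$, a union that leaves out $\partial E$. The applications
there to the snowflake and to spiral type domains are not affected by this, since those
boundaries are null sets.
\end{remark}

\end{document}
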